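\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\eps}{\epsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Pointwise Unitary Groupoid Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an abelian group bundle with a pointwise unitary action on a separable $C^*$-algebra $A$. We show that $\Prim(A\rtimes S)$, as an $\hS$-space over $\Prim A$, determines the action up to exterior equivalence if and only if it is an $\hS$-torsor, and that this happens if and only if the action is centrally trivial. When $A$ is stable every torsor occurs. Neither local triviality nor any separation property of $\Prim A$ is assumed. We also prove that the invariant is complete for all pointwise unitary actions on $A$ exactly when $A$ is a direct sum of a Fell algebra and simple algebras.
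\end{abstract}

\maketitle

\section*{Introduction}

This paper determines when the primitive ideal space of a crossed product by a pointwise unitary action is a complete invariant of the action. The starting point is a theorem of Goehle \cite[Theorems 4.4, 4.5 and 4.8]{goehle}. Suppose an abelian group bundle $S$ acts locally unitarily on a $C^*$-algebra $A$ with Hausdorff spectrum $S^{(0)}$. He proved that the spectrum of $A\rtimes S$ is a locally trivial principal $\hS$-bundle which determines the action up to exterior equivalence, and that each such bundle arises from an action on some algebra.

Our goal is to find the exact range of this classification. We allow $A$ to be any separable $C_0(S^{(0)})$-algebra, and we only ask that the action be implemented in each irreducible representation. We will show that $\Prim(A\rtimes S)$ determines such an action \emph{if and only if} it is a torsor over $\Prim A$, that is, a principal bundle which need not have local sections. In every other case continuum many inequivalent actions share the invariant. Every torsor is realized on every stable algebra with the given primitive ideal space. Finally, we identify the algebras on which all pointwise unitary actions are classified. Among algebras with Hausdorff spectrum they are precisely those with continuous trace.

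The theory for groups began with Phillips and Raeburn \cite{pr}, who treated locally unitary actions of abelian groups on type I algebras. Echterhoff and Williams \cite[Proposition 3.3]{ew} extended their classification to nonabelian groups and to many algebras with non-Hausdorff spectrum, for actions which are locally unitary over the complete regularization of $\Prim A$. Varying stabilizers appear in \cite{rw}. The closest result without local triviality is due to Olesen and Raeburn \cite{or}, who classified pointwise unitary actions of an abelian group on a continuous-trace algebra by free and proper spaces for the dual group. As far as we know, the three theorems below are new even for a single automorphism. Central sequences enter our arguments in the spirit of Connes \cite{connes} and Phillips \cite{phillips}. Their connection with continuous trace and with Fell's condition was established in \cite{ap} and \cite{es}.

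Torsors are introduced in Section \ref{sec:torsors}, and Section \ref{sec:cp} collects the facts we need about crossed products and states. In Section \ref{sec:pointwise} we use Fourier inversion to obtain a substitute for local unitaries. Section \ref{sec:principal} contains the main results, Theorems \ref{thm:char}, \ref{thm:algebras} and \ref{thm:exist}.

\section{Torsors for Group Bundles}
\label{sec:torsors}

Throughout, $p:S\to X$ is a second countable, locally compact Hausdorff abelian group bundle with a Haar system, and $X=S^{(0)}$. By \cite[Section 3]{mrw} the dual bundle $\hS=\coprod_x\hS_x$ has the same properties. In particular both bundle maps are open. Characters $\chi_n\in\hS_{x_n}$ converge to $\chi\in\hS_x$ if and only if $x_n\to x$ and $\chi_n(s_n)\to\chi(s)$ whenever $s_n\in S_{x_n}$ and $s_n\to s$. We write $1$ for the trivial character of any fibre.

\begin{remark}
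Our spaces need not be Hausdorff, but they are first countable, so we work with sequences. If $q$ is an open surjection between such spaces and $y_n\to q(e)$, then there are $e_n\to e$ with $q(e_n)=y_n$. We call this \emph{lifting} the sequence.
\end{remark}

Let $Y$ be a second countable space with a continuous map $Y\to X$. An \emph{$\hS$-space over $Y$} is a second countable space $E$ with a continuous map $q:E\to Y$ and a continuous action of $\hS$ which preserves the fibres of $q$. Here $\chi e$ is defined when $\chi\in\hS_{x(e)}$, where $x(e)$ is the image of $q(e)$ in $X$. An \emph{isomorphism} is an equivariant homeomorphism commuting with the maps to $Y$.

\begin{definition}
An $\hS$-space $E$ over $Y$ is a \emph{torsor} if $q$ is an open surjection, each fibre of $q$ is a free orbit, and the translation map
\[
\tau:E\times_YE\to\hS,\qquad \tau(\chi e,e)=\chi,
\]
is continuous.
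\end{definition}

A continuous section of a torsor over an open set $V$ gives an isomorphism $q\inv(V)\cong\hS\times_XV$. Thus for $Y=X$ the principal $\hS$-bundles of \cite{goehle} are the torsors with local sections.

\begin{example}
\label{ex:branched}
Let $X=Y=\mathbb C$ and let $S$ be the open subbundle of $\mathbb C\times\mathbb Z/2$ obtained by deleting the nontrivial element over $0$. Then $\hS$ is $\mathbb C\times\{\pm1\}$ with the two points over $0$ identified. It acts on $E=\mathbb C$ by change of sign, and $q(z)=z^2$ makes $E$ a torsor with no continuous section near $0$.
\end{example}

\begin{lemma}
\label{lem:special}
Suppose $E$ is a torsor and $e\in E$. Then $q$ maps $\overline{\{e\}}$ onto $\overline{\{q(e)\}}$.
\end{lemma}

\begin{proof}
Suppose $q(e')\in\overline{\{q(e)\}}$. Lift the constant sequence $q(e)$ to a sequence $\chi_ne\to e'$. Since $\tau$ is continuous at $(e',e')$, we have $\chi_n\chi_m\inv\to1$ as $n,m\to\infty$. Locally compact groups are complete, so $\chi_n\to\chi$ for some $\chi$. The constant sequence $e=\chi_n\inv(\chi_ne)$ then converges to $\chi\inv e'$.
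\end{proof}

\section{Crossed Products and States}
\label{sec:cp}

From now on $A$ is a separable $C_0(X)$-algebra with bundle $\mcal A$, and $Y=\Prim A$ with its canonical map to $X$. Ideals are closed, and $A_V$ is the ideal corresponding to an open set $V\subset Y$. We often write $a$ for the image of $a\in A$ in a fibre or a quotient.

The pull-back $p^*A=\Gamma_0(S,p^*\mcal A)$ has primitive ideal space $S\times_XY$. An action $\alpha$ of $S$ on $A$ is the same thing as a $C_0(S)$-linear automorphism of $p^*A$ whose fibres satisfy $\alpha_{st}=\alpha_s\alpha_t$ \cite[Lemma 4.3]{mw}. Two actions are \emph{exterior equivalent} if $\beta=\Ad w\circ\alpha$ for some $w\in UM(p^*A)$ with $w_{st}=w_s\alpha_s(w_t)$ \cite[Proposition 3.6]{goehle}.

The crossed product $B=A\rtimes_\alpha S$ is a separable completion of $\Gamma_c=\Gamma_c(S,p^*\mcal A)$, and is a $C_0(X)$-algebra with fibres $A(x)\rtimes S_x$ \cite[Section 2]{goehle}. A \emph{covariant pair over $x$} is a nondegenerate covariant representation $(\pi,U)$ of $(A(x),S_x,\alpha)$. It gives the representation
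\[
\pi\rtimes U(f)=\int_{S_x}\pi(f(s))U(s)\,ds
\]
of $B$, and every irreducible representation has this form. The algebra $A$ acts on $B$ by multipliers which preserve $\Gamma_c$. We put $E_\alpha=\Prim B$ and give it the \emph{dual action} $\chi\cdot\ker(\pi\rtimes U)=\ker(\pi\rtimes\chi U)$.

\begin{remark}
\label{rem:states}
If states converge weak$^*$ to a state, then they also converge on multipliers. The map from the pure states of a $C^*$-algebra to its spectrum is continuous and open \cite[3.4.11]{dix}. Hence, if $\pi_n$ and $\pi$ are irreducible representations of a separable algebra and $\ker\pi_n\to\ker\pi$, then each vector state of $\pi$ is the limit of a sequence whose $n$th term is a vector state of $\pi_n$.
\end{remark}

The next lemma is a bundle version of Raikov's theorem on positive definite functions.

\begin{lemma}
\label{lem:raikov}
Let $(\pi_n,U_n)$ and $(\pi,U)$ be covariant pairs over $x_n$ and $x$, and let $\psi_n$ and $\psi$ be the states of $B$ given by unit vectors $\xi_n$ and $\xi$. Then $\psi_n\to\psi$ if and only if $x_n\to x$ and
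\begin{equation}
\label{eq:raikov}
(\pi_n(a)U_n(s_n)\xi_n,\xi_n)\to(\pi(a)U(s)\xi,\xi)
\end{equation}
whenever $a\in A$, $s_n\in S_{x_n}$ and $s_n\to s$. Consequently the dual action on $E_\alpha$ is continuous.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose $x_n\to x$ and that $g_n$ are continuous sections or functions on $S_{x_n}$, all supported in one compact subset of $S$. If $\|g_n(t_n)\|\to0$ along every convergent subsequence of points $t_n\in S_{x_n}$, then $g_n\to0$ uniformly by compactness. Hence $g_n\to0$ in the $L^1$ and $L^2$ norms.

Suppose $\psi_n\to\psi$. Then $x_n\to x$, because $C_0(X)$ acts by multipliers. Choose $f\in\Gamma_c$ with $\|\pi\rtimes U(f)\xi-\xi\|<\eps$. The corresponding inequality holds for $\xi_n$ when $n$ is large. Now
\[
\pi_n(a)U_n(s_n)\,\pi_n\rtimes U_n(f)=\pi_n\rtimes U_n(g_n),\qquad g_n(t)=a\alpha_{s_n}(f(s_n\inv t)).
\]
Extend $t\mapsto a\alpha_s(f(s\inv t))$ from $S_x$ to $g\in\Gamma_c$. The observation applies to $g_n-g$. Since $\psi_n(g)\to\psi(g)$ and $\eps$ is arbitrary, \eqref{eq:raikov} follows.

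Conversely, fix $a\in A$ and $\varphi\in C_c(S)$, and write \eqref{eq:raikov} as $F_n(s_n)\to F(s)$. By lifting, this also holds along subsequences. Extend $\varphi F$ to $G\in C_c(S)$ and apply the observation to $\varphi F_n-G$. Continuity of the Haar system gives $\psi_n(\varphi a)\to\psi(\varphi a)$, and the sections $\varphi a$ span a dense subspace of $B$.

Finally, if $\chi_n\to\chi$ then \eqref{eq:raikov} persists when $U_n$ and $U$ are replaced by $\chi_nU_n$ and $\chi U$. Now use Remark \ref{rem:states}.
\end{proof}

We need two general facts about $C^*$-algebras. The first is standard and will replace partitions of unity.

\begin{lemma}
\label{lem:partition}
Suppose $\mcal R$ is a subset of a $C^*$-algebra $D$ which satisfies $\mcal RD\subset\mcal R$ and is contained in no primitive ideal. Then every positive contraction in $D$ is a limit of finite sums $\sum_jc_j^*c_j\le1$ with $c_j\in\mcal R$.
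\end{lemma}

\begin{proof}
The span of $D\mcal R$ is a dense two-sided ideal. Given $0\le a\le1$, approximate $a^{1/2}$ by $y=\sum d_jc_j$ with $c_j\in\mcal R$, and put $t=\sum c_j^*c_j$. A multiple of $t$ dominates $y^*y$, so $y^*y=\lim r_n^*tr_n$, where $r_n=(t+1/n)^{-1/2}|y|$. After a slight rescaling of $r_n$, the elements $c_jr_n$ will do.
\end{proof}

A \emph{central sequence} is a bounded sequence $(c_n)$ in $A$ with $\|[c_n,a]\|\to0$ for all $a\in A$. The second fact is a variant of an argument of Kishimoto, Ozawa and Sakai \cite[Section 3]{kos}.

\begin{lemma}
\label{lem:kos}
Let $\phi$ be a pure state and $\pi_n$ irreducible representations of $A$. Suppose $\xi_n^i$ and $\eta_n^i$, $1\le i\le d$, are unit vectors such that $(\pi_n(a)\xi_n^i,\xi_n^j)$ and $(\pi_n(a)\eta_n^i,\eta_n^j)$ both tend to $\delta_{ij}\phi(a)$ for all $a\in A$. Then there is a central sequence of contractions $c_n$ such that, for each $i$,
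\[
\pi_n(c_n)\xi_n^i-\eta_n^i\to0\quad\text{and}\quad\pi_n(c_n^*)\eta_n^i-\xi_n^i\to0.
\]
\end{lemma}

\begin{proof}
Let $F\subset A$ be finite and $\eps>0$. By \cite[Property 1.3 and Section 4]{kos} there are $y_1,\dots,y_m\in A$ such that $y=\sum y_ky_k^*\le1$, $\phi(y)=1$, and
\[
\Bigl\|\Bigl[a,\sum_ky_kby_k^*\Bigr]\Bigr\|\le\eps\|b\|\quad\text{for all $a\in F$ and $b\in A$.}
\]
Let $\Xi_n$ and $H_n$ be the operators on $\mathbb C^{md}$ with columns $\pi_n(y_k^*)\xi_n^i$ and $\pi_n(y_k^*)\eta_n^i$. The matrices $\Xi_n^*\Xi_n$ and $H_n^*H_n$ have the same limit, so polar decomposition gives contractions $T_n$ with $T_n\Xi_n-H_n\to0$. By Kaplansky's density theorem we may take $T_n=\pi_n(b_n)$ with $\|b_n\|\le1$. Put $c_n=\sum_ky_kb_ny_k^*$. These are contractions which commute with $F$ up to $\eps$, and $\pi_n(c_n)\xi_n^i-\pi_n(y)\eta_n^i\to0$. Also $\pi_n(y)\eta_n^i-\eta_n^i\to0$, since $\phi(y)=1$. A diagonal argument over $(F,\eps)$ gives a central sequence satisfying the first limit. The second follows because the $c_n$ are contractions and the vectors have norm one.
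\end{proof}

\section{Pointwise Unitary Actions}
\label{sec:pointwise}

\begin{definition}
A covariant pair $(\pi,U)$ is \emph{basic} if $\pi$ is irreducible. The action $\alpha$ is \emph{pointwise unitary} if every irreducible representation of $A$ is part of a basic pair.
\end{definition}

In this section $\alpha$ is pointwise unitary. By Schur's lemma, the representation $U$ in a basic pair is determined by $\pi$ up to a character. We write $E_\alpha^0\subset E_\alpha$ for the set of kernels $\ker(\pi\rtimes U)$ of basic pairs.

Every primitive ideal of $A(x)$, and hence every ideal, is $S_x$-invariant. So if $\rho\rtimes V$ is irreducible, then $\rho$ is zero or nondegenerate on each ideal of $A$. Thus $\ker\rho$ is prime, and therefore primitive because $A$ is separable. This gives a continuous surjection
\[
q:E_\alpha\to Y,\qquad q(Q)=\{a\in A:aB\subset Q\},
\]
which sends $\ker(\rho\rtimes V)$ to $\ker\rho$ and makes $E_\alpha$ an $\hS$-space over $Y$. Exterior equivalent actions give isomorphic spaces, since the isomorphism $f\mapsto fw^*$ of \cite[Proposition 3.7]{goehle} respects the dual action and left multiplication by $A$.

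\begin{remark}
If $A$ is type I then $\rho$ is a multiple of an irreducible $\pi$, and $V=U\otimes W$ with $(\pi,U)$ basic and $W$ irreducible. So $W$ is a character and the range of $\rho\rtimes V$ contains the compact operators. In this case $B$ is type I and $E_\alpha$ is its spectrum, which is the invariant used in \cite{goehle}.
\end{remark}

\begin{lemma}
\label{lem:fourier}
For $f\in\Gamma_c$ and $b\in B$ there is a bounded continuous section $k=k_{f,b}$ of $p^*\mcal A$ such that $k|_X\in A$ and
\begin{equation}
\label{eq:fourier}
\pi(k(s))U(s)=\int_{\hS_x}\overline{\chi(s)}\;\pi\rtimes\chi U(f^*bf)\,d\chi
\end{equation}
for every covariant pair $(\pi,U)$ over $x$ and every $s\in S_x$. The integral converges weakly, and $d\chi$ is the dual Haar measure.
\end{lemma}

\begin{proof}
Let $M=\sup_x\int_{S_x}\|f(s)\|^2\,ds$. Plancherel's theorem gives
\[
\int\|\pi\rtimes\chi U(f)\xi\|^2\,d\chi=\int\|\pi(f(s))U(s)\xi\|^2\,ds\le M\|\xi\|^2.
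\]
So the matrix coefficients of the integrand in \eqref{eq:fourier} are integrable, and the integral has norm at most $M\|b\|$. If $b\in\Gamma_c$, then \eqref{eq:fourier} holds for $k=f^**b*f$ by Fourier inversion. Applying it to basic pairs gives $\|k(s)\|\le M\|b\|$. The general case follows by taking uniform limits. The section $k|_X$ vanishes off the compact set $p(\supp f)$, so it lies in $A$.
\end{proof}

\begin{prop}
\label{prop:open}
The map $q$ is open, and $q\inv(q(N))=\hS\cdot N$ for every open $N\subset E_\alpha$.
\end{prop}

\begin{proof}
Let $N=\Prim J$, and let $I$ be the ideal of $A$ generated by all $k_{f,b}|_X$ with $b\in J_+$. Let $Q=\ker(\rho\rtimes V)\in E_\alpha$. For $b\ge0$ and $s=x$, the integrand in \eqref{eq:fourier} is positive and weakly continuous. Hence $\rho(I)\ne0$ if and only if $\rho\rtimes\chi V(J)\ne0$ for some $\chi$. That is, $q\inv(\Prim I)=\hS\cdot N$. Since $q$ is onto, $q(N)=\Prim I$.
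\end{proof}

\begin{definition}
A pointwise unitary action $\alpha$ is \emph{principal} if $E_\alpha$ is a torsor over $Y$.
\end{definition}

\begin{prop}
\label{prop:criterion}
The action $\alpha$ is principal if and only if, for $e_n,e\in E_\alpha^0$,
\begin{equation}
\label{eq:T}
e_n\to e\ \text{ and }\ \chi_ne_n\to e\quad\text{imply}\quad\chi_n\to1.
\end{equation}
In this case $E_\alpha=E_\alpha^0$.
\end{prop}

\begin{proof}
Necessity is clear, so assume \eqref{eq:T}. Given $Q\in E_\alpha$, choose $e\in E_\alpha^0$ with $q(e)=q(Q)$. By Proposition \ref{prop:open} there are sequences in $\hS_{x(e)}$ with $\chi_ne\to Q$ and $\omega_mQ\to e$.

Let $W$ be a compact neighborhood of $1$ in $\hS_{x(e)}$. By \eqref{eq:T} there is an open $N\ni e$ such that $\chi e\in N$ implies $\chi\in W$. For each large $m$ we have $\omega_mQ\in N$, and hence $\omega_m\chi_n\in W$ for all large $n$. It follows that a subsequence of $(\chi_n)$ converges to some $\chi$. Letting $W$ shrink, we also get $\omega_m\to\chi\inv$. Therefore the constant sequence $\chi e=\chi\chi_n\inv(\chi_ne)$ converges to $Q$, and the constant sequence $Q=\omega_m\inv(\omega_mQ)$ converges to $\chi e$. As $E_\alpha$ is $T_0$, we have $Q=\chi e$.

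Thus $E_\alpha=E_\alpha^0$ and the fibres of $q$ are orbits. They are free by \eqref{eq:T} for constant sequences. Finally, suppose $e_n\to e$ and $\chi_ne_n\to\chi e$. Lift $x(e_n)$ to $\chi_n'\to\chi$ and apply \eqref{eq:T} to $(\chi_n')\inv\chi_n$. This gives $\chi_n\to\chi$, so $\tau$ is continuous.
\end{proof}

A principal action need not be locally unitary, but the following approximate statement will be enough.

\begin{prop}
\label{prop:local}
Suppose $\alpha$ is principal. Let $(\pi_0,U_0)$ be a basic pair, $\xi$ a unit vector in its space, $K\subset S$ compact and $\eps>0$. Then there are an open neighborhood $N$ of $\ker(\pi_0\rtimes U_0)$, a positive contraction $h\in A$ with $\pi_0(h)\xi=\xi$, and a continuous section $k$ of $p^*\mcal A$ such that
\[
\|U(s)\pi(h)-\pi(k(s))\|\le\eps
\]
whenever $(\pi,U)$ is a basic pair over $x$ with kernel in $N$ and $s\in K\cap S_x$.
\end{prop}

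\begin{proof}
Let $W$ consist of the $\chi\in\hS$ such that $|\chi(s)-1|<\eps$ for all $s\in K$ in the domain of $\chi$. This set is open and contains the units. Choose an open neighborhood $N=\Prim J$ of $\ker(\pi_0\rtimes U_0)$ with $\tau(N\times_YN)\subset W$. Choose $b\in J_+$ and $f\in\Gamma_c$ with $\pi_0\rtimes U_0(f^*bf)\ne0$. Then $h_0=k_{f,b}|_X$ is positive and $\pi_0(h_0)\ne0$.

Take $0<\delta<\|\pi_0(h_0)\|$ and a unit vector $\zeta$ in the spectral subspace of $\pi_0(h_0)$ for $[\delta,\infty)$. Kadison's transitivity theorem gives a contraction $d\in A$ with $\pi_0(d)\xi=\zeta$. Put $c=g(h_0)d$, where $g(t)=\max(t,\delta)^{-1/2}$. Then $h=c^*h_0c$ is a positive contraction with $\pi_0(h)\xi=\xi$. After replacing $f$ by $fc$ we have $k_{f,b}|_X=h$.

Let $(\pi,U)$ be basic with kernel in $N$. The positive operators $\pi\rtimes\chi U(f^*bf)$ vanish unless $\chi\in W$, and their integral is $\pi(h)\le1$. By \eqref{eq:fourier} and the Cauchy--Schwarz inequality,
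\[
\|\pi(k_{f,b}(s))U(s)-\pi(h)\|\le\eps\quad\text{for $s\in K\cap S_x$.}
\]
Taking adjoints and multiplying by $U(s)$ shows that $k(s)=k_{f,b}(s)^*$ works.
\end{proof}

\section{Principal Actions}
\label{sec:principal}

\subsection{Characterization}

We call an action \emph{centrally trivial} if
\[
\sup_{s\in K}\|a(\alpha_s(c_n)-c_n)\|\to0
\]
for every central sequence $(c_n)$, every $a\in A$ and every compact $K\subset S$. The norm is that of $A(p(s))$.

\begin{theorem}
\label{thm:char}
Suppose $\alpha$ is a pointwise unitary action of $S$ on a separable $C_0(X)$-algebra $A$. The following are equivalent.
\begin{enumerate}
\item The action $\alpha$ is principal.
\item Every pointwise unitary action $\beta$ of $S$ on $A$ with $E_\beta\cong E_\alpha$, as $\hS$-spaces over $\Prim A$, is exterior equivalent to $\alpha$.
\item The action $\alpha$ is centrally trivial.
\item Suppose $(\pi_n,U_n)$ are basic pairs over $x_n$, the sequence $s_n\in S_{x_n}$ converges, and $\xi_n,\eta_n$ are unit vectors whose states on $A$ converge to the same pure state. Then for all $a\in A$,
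\[
(\pi_n(a)U_n(s_n)\xi_n,\xi_n)-(\pi_n(a)U_n(s_n)\eta_n,\eta_n)\to0.
\]
\end{enumerate}
If these conditions fail, then there are $2^{\aleph_0}$ pointwise unitary actions $\beta$ with $E_\beta\cong E_\alpha$, no two of which are exterior equivalent.
\end{theorem}

\begin{proof}
{\bf (a) implies (b).} Let $\Omega:E_\alpha\to E_\beta$ be an isomorphism. Then $\beta$ is also principal. For each basic pair $(\pi,U)$ of $\alpha$ there is a unique $V$ such that $(\pi,V)$ is covariant for $\beta$ and $\ker(\pi\rtimes V)=\Omega(\ker(\pi\rtimes U))$. Since $\Omega$ is equivariant, the unitary
\[
w(s,\pi)=V(s)U(s)^*
\]
does not depend on the choice of $U$.

Put $D=p^*A$. Let $\pi$ run through representatives of the irreducible representations of $A$, and let $s$ run through the corresponding fibre of $S$. Represent $D$ faithfully by the direct sum of the maps $d\mapsto\pi(d(s))$. The unitary $w=\bigoplus w(s,\pi)$ implements $\gamma=\beta\alpha\inv\in\Aut D$. It suffices to prove that $wD\subset D$. For then $Dw=wD\subset D$, so that $w\in UM(D)$, and the cocycle identity follows from
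\[
V(st)U(st)^*=V(s)U(s)^*\cdot U(s)\bigl(V(t)U(t)^*\bigr)U(s)^*.
\]

Fix $0<\eps<1$. Let $\mcal R$ be the set of $c\in D$ for which some $m\in D$ satisfies
\[
\|(w-m)c\zeta\|\le4\eps\|c\zeta\|\quad\text{for all vectors $\zeta$.}
\]
Clearly $\mcal RD\subset\mcal R$. We claim that $\mcal R$ does not vanish in any summand $(s_0,\pi_0)$.

Choose $U_0$ and $V_0$ for $\pi_0$ as above, a unit vector $\xi$, and a compact neighborhood $K=K\inv$ of $s_0$. Apply Proposition \ref{prop:local} to $(\pi_0,U_0)$ and $\xi$ to get $N,h,k$. Apply it to $(\pi_0,V_0)$ and $U_0(s_0)^*\xi$ to get $N',h',k'$. The set $O=q(N\cap\Omega\inv(N'))$ is an open neighborhood of $\ker\pi_0$. If $\ker\pi\in O$, we can choose $U$ so that $\ker(\pi\rtimes U)\in N\cap\Omega\inv(N')$. For $s\in K$ the operator
\[
w(s,\pi)\pi(\alpha_s(h')h)=V(s)\pi(h')\,U(s\inv)\pi(h)
\]
is then within $3\eps$ of $\pi(k'(s)k(s\inv))$.

Take $\varphi\in C_c(S)$ with $0\le\varphi\le1$ and $\varphi=1$ on $K$. Define $r,t,m\in D$ by
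\[
r(s)=\varphi(s)\alpha_s(h')h,\qquad t=rr^*,\qquad m(s)=k'(s)k(s\inv)r(s)^*.
\]
Then $\|wt-m\|\le3\eps$ in every summand lying over the open set $O'=\operatorname{int}K\times_XO$ in $\Prim D$. Moreover $0\le t\le1$, and $t$ has norm one at $(s_0,\pi_0)$ because $\pi_0(r(s_0))\xi=\xi$. Choose $d$ in the ideal $D_{O'}$ so that $c=(t-1+\eps)_+d$ is nonzero at $(s_0,\pi_0)$. Each vector $c\zeta$ lies in the summands over $O'$ and in the spectral subspace of $t$ for $[1-\eps,1]$. Hence
\[
\|(w-m)c\zeta\|\le\|(1-t)c\zeta\|+\|(wt-m)c\zeta\|\le4\eps\|c\zeta\|.
\]
This proves the claim.

Now suppose $c_j\in\mcal R$, with associated elements $m_j$, and $\sum c_j^*c_j\le1$. Then
\[
w\sum_jc_j^*c_j=\sum_j\gamma(c_j)^*m_jc_j+\sum_j\gamma(c_j)^*(w-m_j)c_j.
\]
The first sum on the right is in $D$. The second has norm at most $4\eps$ by the Cauchy--Schwarz inequality. By Lemma \ref{lem:partition}, the distance from $wd$ to $D$ is at most $4\eps$ for every positive contraction $d\in D$. Since $\eps$ is arbitrary, $wD\subset D$.

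{\bf (b) implies (c), and the last assertion.} Let $\mcal G$ be the closure of $\{\Ad v:v\in U(\tilde A)\}$ in the Polish group $\Aut A$. Each $\theta\in\mcal G$ is $C_0(X)$-linear and fixes every ideal. In particular $\mcal G$ acts continuously on $D$. Put $\alpha^\theta=\theta\alpha\theta\inv$. A pair $(\pi,U)$ is covariant for $\alpha^\theta$ exactly when $(\pi\circ\theta,U)$ is covariant for $\alpha$. So $\alpha^\theta$ is pointwise unitary. Since $\ker(\pi\circ\theta)=\ker\pi$, the map $f\mapsto\theta\circ f$ induces an isomorphism $E_\alpha\cong E_{\alpha^\theta}$ over $Y$.

Give $UM(D)$ the strict topology. Then
\[
\mcal H=\{(w,\theta):\Ad w\circ\alpha^\theta=\alpha\}
\]
is a closed subgroup of the Polish group $UM(D)\rtimes\mcal G$. Let $\mcal G_0$ be its image in $\mcal G$. If $\alpha^\theta$ and $\alpha^{\theta'}$ are exterior equivalent then $\theta\inv\theta'\in\mcal G_0$.

Suppose $\mcal G_0$ is meagre. Then $\mcal G$ has no isolated points, and the relation $\theta\inv\theta'\in\mcal G_0$ is meagre in $\mcal G\times\mcal G$. Mycielski's theorem \cite[19.1]{kechris} gives a Cantor set of pairwise unrelated elements. So (b) fails and we have $2^{\aleph_0}$ inequivalent actions. It remains to prove (c) when $\mcal G_0$ is not meagre.

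In that case every open neighborhood of the identity in $\mcal H$ has an analytic, nonmeagre image, because countably many of its translates cover $\mcal H$. By Pettis' theorem \cite[9.9]{kechris} the homomorphism $\mcal H\to\mcal G$ is open. Let $(h_n)$ be a self-adjoint central sequence, let $t\in\mathbb R$, and put $v_n=e^{ith_n}$. We regard these as multipliers of $D$. Since $\Ad v_n\to\id$, there are $w_n\to1$ with $(w_n,\Ad v_n)\in\mcal H$ for large $n$. This says that $w_nv_n\alpha(v_n^*)$ is central in $M(D)$. It is therefore fixed by $\alpha$, which acts trivially on $\Prim D$.

Let $F$ be the $C^*$-algebra of bounded sequences in $M(D)$ which asymptotically commute with $D$, modulo those which tend strictly to zero. Then $\alpha$ acts on $F$, and $(h_n)$ defines $h\in F$. We have shown that $e^{ith}e^{-it\alpha(h)}$ is fixed by $\alpha$ for every $t$. Differentiating at $t=0$ shows that $\alpha(h)-h$ is fixed. Thus $\alpha^j(h)=h+j(\alpha(h)-h)$ for all $j\ge1$. These elements are bounded in norm, so $\alpha(h)=h$. In other words $\alpha(h_n)-h_n\to0$ strictly in $M(D)$, and (c) follows.

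{\bf (c) implies (d).} Take $c_n$ from Lemma \ref{lem:kos} with $d=1$. Up to errors which tend to zero,
\begin{align*}
(\pi_n(a)U_n(s_n)\eta_n,\eta_n)&\approx(\pi_n(a\alpha_{s_n}(c_n))U_n(s_n)\xi_n,\eta_n)\\
&\approx(\pi_n(c_na)U_n(s_n)\xi_n,\eta_n)\approx(\pi_n(a)U_n(s_n)\xi_n,\xi_n).
\end{align*}

{\bf (d) implies (a).} We verify \eqref{eq:T}. Let $e_n$ and $e$ be the kernels of basic pairs $(\pi_n,U_n)$ and $(\pi,U)$, and suppose $e_n\to e$ and $\chi_ne_n\to e$. Fix a unit vector $\xi$. By Remark \ref{rem:states} and Lemma \ref{lem:raikov} there are unit vectors $\xi_n,\eta_n$ such that both
\[
(\pi_n(a)U_n(s_n)\xi_n,\xi_n)\quad\text{and}\quad\chi_n(s_n)(\pi_n(a)U_n(s_n)\eta_n,\eta_n)
\]
tend to $(\pi(a)U(s)\xi,\xi)$ whenever $a\in A$ and $s_n\to s$. Taking the $s_n$ to be units shows that (d) applies. For a general sequence $s_n\to s$, choose $a$ so that the limit is nonzero. Then (d) gives $\chi_n(s_n)\to1$. Hence $\chi_n\to1$.
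\end{proof}

An action is \emph{unitary} if it is exterior equivalent to the trivial action. We call it \emph{locally unitary} if $Y$ is covered by open sets $V$ such that it restricts to a unitary action on $A_V$. For $Y=X$ this is the notion in \cite{goehle}.

\begin{corr}
\label{cor:local}
Locally unitary actions are principal. A principal action $\alpha$ is locally unitary if and only if $E_\alpha$ has local sections.
\end{corr}

\begin{proof}
Locally unitary actions are clearly pointwise unitary. The crossed product $A_V\rtimes_\alpha S$ is the ideal of $B$ corresponding to $q\inv(V)$. The trivial action on $A_V$ has crossed product $C_0(\hS)\otimes_{C_0(X)}A_V$ \cite[Theorem 3.12]{goehle}, whose primitive ideal space is the torsor $\hS\times_XV$. By Theorem \ref{thm:char}, $\alpha$ is unitary on $A_V$ if and only if $q\inv(V)\cong\hS\times_XV$. Both assertions follow, because being a torsor is a local property over $Y$.
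\end{proof}

Next we find the algebras on which the classification covers all pointwise unitary actions. Recall that $P\in Y$ is a \emph{Fell point} if some $b\in A_+$ is a rank-one projection in every irreducible representation with kernel near $P$. If all points are Fell points then $A$ is a \emph{Fell algebra}. The following theorem parallels the result of Akemann and Pedersen \cite{ap} that the separable algebras with only inner derivations are the direct sums of a continuous-trace algebra and simple algebras. We borrow their method of summing an orthogonal central sequence.

\begin{theorem}
\label{thm:algebras}
The following are equivalent for a separable $C_0(X)$-algebra $A$.
\begin{enumerate}
\item For every $S$ over $X$, each pointwise unitary action $\alpha$ of $S$ on $A$ is determined by $E_\alpha$ in the sense of Theorem \ref{thm:char}(b).
\item The same holds for $S=X\times\mathbb Z$.
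\item $A$ is the $c_0$-direct sum of a Fell algebra and a family of simple algebras, where either part may be zero.
\end{enumerate}
In particular, if $A$ has Hausdorff spectrum then these conditions hold if and only if $A$ has continuous trace.
\end{theorem}

\begin{proof}
{\bf (c) implies (a).} It suffices to verify \eqref{eq:T}. We follow the last step of the proof of Theorem \ref{thm:char} and keep its notation. Put $P=q(e)$. Suppose first that $P$ is a Fell point, with $b$ as above. After conjugating $b$ by a unitary we may assume $\pi(b)\xi=\xi$. Then $\|\pi_n(b)\xi_n\|$ and $\|\pi_n(b)\eta_n\|$ tend to one, so $|(\xi_n,\eta_n)|\to1$. The conclusion of Theorem \ref{thm:char}(d) therefore holds for these vectors, and $\chi_n\to1$.

Otherwise $P$ corresponds to a simple summand, and eventually $q(e_n)=P$. Let $x=x(e)$. By Kishimoto's theorem \cite{kishimoto}, an automorphism of a separable simple algebra which fixes every point of the spectrum is implemented by a unitary multiplier. So for $s\in S_x$ there is a multiplier $u_s$ of the summand such that $U_n(s)\in\mathbb T\,\overline\pi_n(u_s)$. The conclusion of Theorem \ref{thm:char}(d) then holds for the constant sequence $s_n=s$. Hence $\chi_n\to1$ pointwise on $S_x$, and so $\chi_n\to1$ in $\hS_x$ by dominated convergence.

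Clearly (a) implies (b).

{\bf (b) implies (c).} Let $Z$ be the closed set of non-Fell points. If each point of $Z$ is open in $Y$, then $Z$ is clopen and discrete and (c) holds. So suppose some $P\in Z$ is not open. If $\{P\}$ is closed, then $\Prim P=Y\setminus\{P\}$ is dense in $Y$. If not, choose a primitive $P'\supsetneq P$. Then $P'\in Z$, and $\Prim P'$ is dense because it contains $P$ and its complement lies in $\overline{\{P\}}$. We may thus assume that $P\in Z$ and $\Prim P$ is dense.

Let $\phi$ be a pure state whose representation has kernel $P$. Choose a positive contraction $a_0$ with $\phi(a_0)=1$ and a strictly positive contraction $b$ in the hereditary subalgebra $\{y:\phi(y^*y)=\phi(yy^*)=0\}$. Put $a=a_0(1-b)a_0$. A state with value one at $a$ vanishes at $b$, hence on the left kernel of $\phi$, and so equals $\phi$. By compactness, any sequence of states whose values at $a$ tend to one converges to $\phi$.

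The set of irreducible representations in which a given positive element has rank at most one is closed. If $(a-1+1/n)_+$ had rank at most one in all of them, then a suitable function of $a$ would show that $P$ is a Fell point. By density there is thus an irreducible $\pi_n$ with $\pi_n(P)\ne0$ such that the spectral subspace of $\pi_n(a)$ for $(1-1/n,1]$ contains orthonormal vectors $\xi_n,\eta_n$. The states given by any unit vectors in these subspaces converge to $\phi$. By polarization, Lemma \ref{lem:kos} applies to the pairs $(\xi_n,\eta_n)$ and $(\xi_n,-\eta_n)$. Taking real parts, we get a central sequence of self-adjoint contractions with
\begin{equation}
\label{eq:signs}
\pi_n(h_n)\xi_n-\xi_n\to0,\qquad\pi_n(h_n)\eta_n+\eta_n\to0.
\end{equation}

Let $(u_k)$ be an approximate unit for $P$ which is quasicentral in $A$ and satisfies $u_{k+1}u_k=u_k$. For fixed $k$, the vectors $\pi_n(u_k)\xi_n$ and $\pi_n(u_k)\eta_n$ tend to zero. For fixed $n$, we have $\pi_n(u_k)\to1$ strongly. After passing to a subsequence in $n$, we can therefore choose $k_1<l_1<k_2<l_2<\cdots$ so that $f_n=u_{l_n}-u_{k_n}$ asymptotically fixes $\xi_n$ and $\eta_n$. The $f_n$ are mutually orthogonal and form a central sequence. Replacing $h_n$ by $f_nh_nf_n$, we keep \eqref{eq:signs} and make the $h_n$ mutually orthogonal. Pass to a further subsequence so that $\sum\|[h_n,y]\|<\infty$ for a dense set of $y\in A$.

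Now $h=\sum h_n\in A^{**}$ satisfies $[h,A]\subset A$. So $\Ad e^{ih}$ generates a pointwise unitary action of $X\times\mathbb Z$ on $A$. Since $hh_n=h_n^2$, \eqref{eq:signs} also holds with $h$ in place of $h_n$. Thus
\[
(\pi_n(ae^{ih})\xi_n,\xi_n)-(\pi_n(ae^{ih})\eta_n,\eta_n)\to e^i-e^{-i}\ne0.
\]
This violates Theorem \ref{thm:char}(d), so (b) fails.

For the last statement, a separable algebra with Hausdorff spectrum is type I, so its simple summands are elementary. A Fell algebra has continuous trace exactly when its spectrum is Hausdorff \cite[4.5.3 and 4.5.4]{dix}.
\end{proof}

\subsection{Existence}

It remains to compute the range of the invariant.

\begin{theorem}
\label{thm:exist}
Suppose $A$ is a stable separable $C_0(X)$-algebra. Then every $\hS$-torsor over $\Prim A$ is isomorphic to $E_\alpha$ for a principal action $\alpha$ of $S$ on $A$. Hence $\alpha\mapsto E_\alpha$ is a bijection from the exterior equivalence classes of principal actions onto the isomorphism classes of torsors over $\Prim A$.
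\end{theorem}

Fix a torsor $q:E\to Y$. We will not use stability until the end. The plan is to build an algebra of equivariant operator fields on $E$. Since $E$ may have very few continuous functions, the fields have to be produced by successive approximation.

Let $L$ be the algebra of compact operators on the Hilbert $C_0(X)$-module $C_0(X)\oplus L^2(S)$, so that $L(x)=\mcal K(\mathbb C\oplus L^2(S_x))$. For $\chi\in\hS_x$ and $s\in S_x$, let $M_\chi$ and $R_s$ act as the identity on $\mathbb C$, and on $L^2(S_x)$ by
\[
M_\chi\zeta(t)=\overline{\chi(t)}\zeta(t),\qquad R_s\zeta(t)=\zeta(s\inv t).
\]
Then
\begin{equation}
\label{eq:weyl}
M_\chi^*R_sM_\chi=\chi(s)R_s\quad\text{on $L^2(S_x)$.}
\end{equation}
Multiplication by $M_\chi$ or $R_s$, on either side, is jointly continuous on the bundle of $L$. It is enough to check this on rank-one operators built from $C_c(X)\oplus C_c(S)$, where it follows from the observation in the proof of Lemma \ref{lem:raikov}.

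A \emph{symbol} is any bounded function $\sigma$ on $E$ with $\sigma(e)\in L(x(e))$. Each $l\in L$ gives a symbol $e\mapsto l(x(e))$. Let
\[
\mcal F\subset\prod_{e\in E}L(x(e))\otimes A/q(e)
\]
be the closed span of the fields $\sigma\otimes a$. This is a $C^*$-algebra on which $A$ acts nondegenerately by multipliers. Let $\mcal F_0$ be the image of $L\otimes A$ in $\mcal F$. For $e\in E$, let $\mcal N_e$ be the closed span of those $\sigma\otimes a$ for which $a\in q(e)$ or $\sigma$ vanishes on a neighborhood of $e$. This is an ideal, so $\mcal F_e=\mcal F_0+\mcal N_e$ is a $C^*$-algebra. A symbol or field $T$ is \emph{equivariant} if $T(\chi e)=M_\chi T(e)M_\chi^*$. We define
\[
C=\Bigl\{T\in\bigcap_{e\in E}\mcal F_e:\text{$T$ is equivariant}\Bigr\}.
\]
This is a $C^*$-algebra, and it is invariant under multiplication by $A$.

\begin{lemma}
\label{lem:germ}
Given $T\in\mcal F_e$ and $\eps>0$, there are an open $N\ni e$ and a positive contraction $u\in q(e)$ such that $\|(1-u)T(e')\|\le\|T(e)\|+\eps$ for all $e'\in N$.
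\end{lemma}

\begin{proof}
Put $P=q(e)$ and $x=x(e)$, and let $(u_k)$ be an approximate unit for $P$. Write $T=T_0+T_1$ with $T_0\in\mcal F_0$ and $T_1\in\mcal N_e$. Then $T_1(e)=0$, and there is an $N$ on which $(1-u_k)T_1$ has norm at most $\eps/2$ for all large $k$. Let $J$ be the ideal of $\mcal F$ spanned by the $\sigma\otimes a$ with $a\in P$. Then $\|(1-u_k)T_0\|\to\|T_0+J\|$. The homomorphism $L\otimes A\to\mcal F/J$ kills $L\otimes P$. It also kills $gL\otimes A$ when $g\in C_0(X)$ vanishes at $x$, since $gl\otimes a=l\otimes ga$ in $\mcal F$. So it factors through $L(x)\otimes A/P$, and $\|T_0+J\|\le\|T(e)\|$.
\end{proof}

The next proof is modeled on that of Michael's selection theorem \cite{michael}.

\begin{lemma}
\label{lem:enough}
There is a countable subset of $C$ whose values at each $e\in E$ span a dense subspace of $L(x(e))\otimes A/q(e)$. In particular, evaluation at $e$ maps $C$ onto this algebra.
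\end{lemma}

\begin{proof}
A \emph{$\delta$-chart} is a pair $(V,\sigma)$, where $V\subset Y$ is open and $\sigma$ is an equivariant symbol, such that for each $e\in q\inv(V)$ some $l\in L$ satisfies $\|\sigma-l\|\le\delta$ near $e$.

We first construct charts. Call an open set $N\subset E$ \emph{$(l,\delta)$-small} if
\[
\|M_\chi l(x(e))M_\chi^*-l(x(e))\|<\delta/2\quad\text{whenever $e,\chi e\in N$.}
\]
Since $\tau$ is continuous, these sets form a basis for the topology. Given such an $N$, choose $e_P\in N$ over each $P\in q(N)$. Put $\sigma_{N,l}(\chi e_P)=M_\chi l(x(e_P))M_\chi^*$, and let $\sigma_{N,l}$ vanish off $q\inv(q(N))$. Then $\|\sigma_{N,l}-l\|\le\delta/2$ on $N$. To see that $(q(N),\sigma_{N,l})$ is a $\delta$-chart, consider a point $\chi e$ with $e\in N$. Choose $l'\in L$ with $l'(x(e))=M_\chi l(x(e))M_\chi^*$. By lifting, any sequence converging to $\chi e$ has the form $\chi_ne_n$ with $\chi_n\to\chi$ and $e_n\to e$. Along it, $\limsup\|\sigma_{N,l}-l'\|\le\delta/2$, as required.

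Charts can be refined. Let $(V,\sigma)$ be a $\delta$-chart and $e\in q\inv(V)$. Choose $l$ and an $(l,\delta/2)$-small neighborhood $N\subset q\inv(V)$ of $e$ on which $\|\sigma-l\|\le\delta$. By equivariance, $\|\sigma-\sigma_{N,l}\|\le5\delta/4$ over $q(N)$. Thus $V$ is covered by $\delta/2$-charts whose symbols are within $5\delta/4$ of $\sigma$ over their domains.

Let $\Sigma_\delta$ be the set of finite sums
\[
T=\sum_j\sigma_j\otimes c_j^*c_j,
\]
where the $(V_j,\sigma_j)$ are $\delta$-charts, $c_j\in A_{V_j}$ and $\sum c_j^*c_j\le1$. For such $c_j$ and arbitrary symbols $\rho_j$ we have
\begin{equation}
\label{eq:convex}
\Bigl\|\sum_j\rho_j(e)\otimes c_j^*c_j\Bigr\|\le\max\{\|\rho_j(e)\|:q(e)\in V_j\},
\end{equation}
because the sum equals $\sum(1\otimes c_j)^*(\rho_j(e)\otimes1)(1\otimes c_j)$. Here the norm is taken in $L(x(e))\otimes A/q(e)$, and an empty maximum is zero. We draw two conclusions about $T\in\Sigma_\delta$.

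First, $T$ is within $\delta$ of every $\mcal F_e$. Indeed, the terms with $q(e)\notin V_j$ lie in $\mcal N_e$. In the other terms, $\sigma_j$ is the sum of an element of $L$, a symbol vanishing near $e$, and a symbol of norm at most $\delta$. Now apply \eqref{eq:convex}.

Second, $T$ is within $2\delta$ of an element of $\Sigma_{\delta/2}$. Apply Lemma \ref{lem:partition} in $A_{V_j}$ to the union of the ideals belonging to a refinement of $(V_j,\sigma_j)$. Approximating an approximate unit of $A_{V_j}$, we get refining charts $(V_{ji},\sigma_{ji})$ and $d_{ji}\in A_{V_{ji}}$ such that $\sum_id_{ji}^*d_{ji}\le1$ and $\sum_i(d_{ji}c_j)^*(d_{ji}c_j)$ is as close as we like to $c_j^*c_j$. By \eqref{eq:convex}, the element $\sum_{j,i}\sigma_{ji}\otimes(d_{ji}c_j)^*(d_{ji}c_j)$ will do.

Iterating the second step gives a Cauchy sequence of equivariant fields, and its limit lies in $C$ by the first step. So every element of $\Sigma_\delta$ is within $4\delta$ of an element of $C$.

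Now let $l$ range over a countable dense subset of $L$ and $\delta$ over the positive rationals. For each pair, fix a countable cover of $E$ by $(l,\delta)$-small sets $N_j$. The sums in $\Sigma_\delta$ which only use the charts $(q(N_j),\sigma_{N_j,l})$ form a separable set $\Sigma(l,\delta)$. Hence there is one countable subset of $C$ which comes within $5\delta$ of every element of every $\Sigma(l,\delta)$.

It remains to show that for $e\in E$ and $0\le a\le1$ some $T\in\Sigma(l,\delta)$ satisfies $\|T(e)-l(x(e))\otimes a\|<\delta$. Put $P=q(e)$. By Lemma \ref{lem:special}, the sets $q(N_j)$ with $e\in N_j$ cover $\overline{\{P\}}$. So the union of $P$ and the ideals $A_{q(N_j)}$ with $e\in N_j$ is contained in no primitive ideal. Approximate $a$ using Lemma \ref{lem:partition}, discard the terms from $P$, and pair each remaining term with its symbol $\sigma_{N_j,l}$. At $e$ these symbols are within $\delta/2$ of $l$, so \eqref{eq:convex} finishes the proof.
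\end{proof}

If $\pi$ is an irreducible representation of $A$ with kernel $q(e)$, write $\pi_e(T)=(\id\otimes\pi)(T(e))$ for $T\in\mcal F$. The following argument adapts de Branges' proof of the Stone--Weierstrass theorem \cite{db}.

\begin{lemma}
\label{lem:sw}
Suppose $\mcal M\subset C$ is a closed subspace with $A\mcal M\subset\mcal M$. If $T\in C$ and $T(e)\in\overline{\mcal M(e)}$ for all $e$, then $T\in\mcal M$. Furthermore, $C$ is separable and its irreducible representations are, up to equivalence, the $\pi_e$.
\end{lemma}

\begin{proof}
For an ideal $I$ of $A$, let $C_I$ be the intersection of $C$ with the closed span of the $\sigma\otimes a$, $a\in I$. This is an ideal of $C$. Let $z_I\in C^{**}$ be its central support. If $(v_k)$ is an approximate unit for $I$, then $v_kT\to z_IT$ weak$^*$ for all $T\in C$. Also $z_A=1$ and $z_Iz_J=z_{I\cap J}$.

Suppose $\mu\in C^*$ is nonzero and $z_I\mu\in\{0,\mu\}$ for every $I$. Let $P$ be the largest ideal with $\mu(PC)=0$. Then $z_I\mu=\mu$ exactly when $I\not\subset P$. So $P$ is prime, and hence primitive. Choose $e\in q\inv(P)$. Given $T\in C$, take $N$ and $u$ from Lemma \ref{lem:germ}, and let $(v_k)$ be an approximate unit for $A_{q(N)}$. The field $v_k(1-u)T$ is equivariant and vanishes off $\hS\cdot N$. Therefore
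\[
|\mu(T)|=\lim_k|\mu(v_k(1-u)T)|\le\|\mu\|(\|T(e)\|+\eps).
\]
Thus $\mu$ factors through evaluation at $e$.

If $T\notin\mcal M$, the Hahn--Banach and Krein--Milman theorems give an extreme point $\mu$ of the unit ball of $\mcal M^\perp$ with $\mu(T)\ne0$. Both $z_I\mu$ and $(1-z_I)\mu$ lie in $\mcal M^\perp$, and their norms add up to one. By extremality one of them is zero. So $\mu$ factors through evaluation at some $e$, and $T(e)\notin\overline{\mcal M(e)}$. This proves the first assertion. Applying it to the closed $A$-module generated by the countable set in Lemma \ref{lem:enough} shows that $C$ is separable.

The $\pi_e$ are irreducible by Lemma \ref{lem:enough}. Conversely, the second paragraph applies to any pure state $\mu$ of $C$. Its representation therefore has the form $T\mapsto(\id\otimes\pi)(T(e))$ with $\pi$ irreducible and $\ker\pi\supset P$. The maximality of $P$ gives $\ker\pi=P$.
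\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The projections $p_1$ and $p_2$ onto the summands $C_0(X)$ and $L^2(S)$ commute with the $M_\chi$, so they define multipliers of $C$. They are nonzero in every $\pi_e$, and hence full. By Lemma \ref{lem:sw}, $p_1Cp_1=p_1\otimes A\cong A$. Thus $A'=p_2Cp_2$ is a $C_0(X)$-algebra which is Morita equivalent to $A$, with $\pi$ corresponding to the restriction of $\pi_e$. We identify $\Prim A'$ with $Y$ in this way.

We claim that $\alpha_s(T)(e)=R_sT(e)R_s^*$ defines an action of $S$ on $A'$. Apply the whole construction to the $C_0(X)$-algebra $D=p^*A$ and the torsor $S\times_XE$ over $S\times_XY$. Call the resulting corner $D'$. The formula $(g\otimes T)(s,e)=g(s)T(e)$ maps $C_0(S)\odot A'$ into $D'$. By our description of the irreducible representations of $A'$, it induces an isometric homomorphism $p^*A'\to D'$. This map is onto by Lemmas \ref{lem:enough} and \ref{lem:sw}.

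Now conjugate fields on $S\times_XE$ by $R_s$ at the point $(s,e)$. This operation takes symbols to symbols and preserves each $\mcal N_{(s,e)}$. Given $l\in L$ and $(s,e)$, choose $l'\in L$ with $l'(x(e))=R_sl(x(e))R_s^*$. The conjugate of the symbol $l$ differs from $l'$ by a symbol whose norm tends to zero at $(s,e)$. So $l\otimes d$ is carried into $l'\otimes d+\mcal N_{(s,e)}$. By \eqref{eq:weyl}, equivariance is preserved in the corner cut down by $p_2$. The same holds for the inverse operation. We thus get a $C_0(S)$-linear automorphism of $D'=p^*A'$ with $\alpha_{st}=\alpha_s\alpha_t$, which proves the claim.

The pairs $(\pi_e,R)$ are basic, so $\alpha$ is pointwise unitary. Define
\[
\Omega:E\to E_\alpha^0,\qquad\Omega(e)=\ker(\pi_e\rtimes R).
\]
This does not depend on $\pi$, since $\|\pi_e\rtimes R(f)\|$ is the norm of $\int f(s)(e)R_s\,ds$ in $L(x(e))\otimes A/q(e)$. By \eqref{eq:weyl}, $(\pi_{\chi e},R)$ is equivalent to $(\pi_e,\chi R)$. Hence $\Omega$ is an equivariant surjection over $Y$.

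To compare the topologies, suppose $e_n\to e$. Let $\rho_n=(\pi_n)_{e_n}$ and $\rho=\pi_e$. Suppose $\xi_n$ and $\xi$ are unit vectors in the range of $p_2$ such that the states of $A'$ given by $\xi_n$ converge to the state given by $\xi$. We claim that
\begin{equation}
\label{eq:claim}
(\rho_n(T)R_{s_n}\xi_n,\xi_n)\to(\rho(T)R_s\xi,\xi)
\end{equation}
whenever $T\in A'$, $s_n\in S_{x(e_n)}$ and $s_n\to s$. Each $u\in q(e)$ is a multiplier of $A'$ which kills $\xi$, so $\|u\xi_n\|\to0$. Lemma \ref{lem:germ} then gives
\begin{equation}
\label{eq:limsup}
\limsup_n\|\rho_n(G)^*\xi_n\|\le\|G(e)\|\quad\text{for all $G\in\mcal F_e$.}
\end{equation}
Choose $T'\in A'$ with $T'(e)=T(e)R_s$, and a finite sum $G=\sum l_i\otimes a_i$ with $\|G(e)-T(e)\|<\eps$. Put $G'=\sum l_i'\otimes a_i$, where $l_i'(x(e))=l_i(x(e))R_s$. Then $\|G(e_n)R_{s_n}-G'(e_n)\|\to0$. Applying \eqref{eq:limsup} to $T-G$ and $T'-G'$, we find
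\[
\limsup_n|(\rho_n(T)R_{s_n}\xi_n,\xi_n)-(\rho_n(T')\xi_n,\xi_n)|\le2\eps.
\]
Since $(\rho_n(T')\xi_n,\xi_n)\to(\rho(T)R_s\xi,\xi)$, this proves \eqref{eq:claim}.

If $e_n\to e$, then vectors $\xi_n$ as above exist by Remark \ref{rem:states}. By \eqref{eq:claim} and Lemma \ref{lem:raikov}, $\Omega(e_n)\to\Omega(e)$. Conversely, suppose $\Omega(e_n')\to\Omega(e)$. Then $q(e_n')\to q(e)$, so by lifting we can write $e_n'=\chi_ne_n$ with $e_n\to e$. Choose vector states of $\rho_n\rtimes\chi_nR$ converging to a vector state of $\rho\rtimes R$. Comparing \eqref{eq:raikov} with \eqref{eq:claim} gives $\chi_n(s_n)\to1$ whenever $s_n\to s$. Thus $\chi_n\to1$ and $e_n'\to e$. Applied to constant sequences, this also shows that $\Omega(\chi e)=\Omega(e)$ forces $\chi=1$. So $\Omega$ is a homeomorphism onto $E_\alpha^0$. In particular \eqref{eq:T} holds, and Proposition \ref{prop:criterion} shows that $\alpha$ is principal and $E_\alpha=E_\alpha^0\cong E$.

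Finally we move the action to $A$. The action $\alpha\otimes\id$ on $A'\otimes\mcal K$ has the same torsor as $\alpha$. Since $C$ is separable and $p_1,p_2$ are full, the projections $p_1\otimes1$ and $p_2\otimes1$ are equivalent in $M(C\otimes\mcal K)$ \cite{brown}. Together with stability this gives an isomorphism $A'\otimes\mcal K\cong A\otimes\mcal K\cong A$ which induces the identity on $Y$. It is therefore $C_0(X)$-linear, and it carries $\alpha\otimes\id$ to the required action. Injectivity of the correspondence is Theorem \ref{thm:char}.
\end{proof}

\begin{example}
Apply Theorem \ref{thm:exist} to Example \ref{ex:branched}. By Corollary \ref{cor:local} we get a pointwise unitary action on $C_0(\mathbb C,\mcal K)$ which is not locally unitary, although each fibre of $S$ has at most two elements. For a single compactly generated abelian group acting on a separable continuous-trace algebra this cannot happen, by Rosenberg's theorem \cite{rosenberg}.
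\end{example}

\begin{example}
When $\Prim A$ is not Hausdorff, even a single automorphism can be principal without being locally unitary. Let $r$ be a projection of infinite rank and corank on $\ell^2$, and put
\[
A_0=(\mcal K\oplus\mcal K)+\mathbb C(r,r)+\mathbb C(1-r,1-r),\qquad\gamma_z=\Ad(1,r+z(1-r))
\]
for $z\in\mathbb T$. The displayed unitary multiplies the ideal generated by $(r,r)$. The unitary $(1,\bar zr+1-r)$ also implements $\gamma_z$, and it multiplies the ideal generated by $(1-r,1-r)$. So $\gamma_z$ is locally unitary. For $z\ne1$ it is outer, since no scalar multiple of $r+z(1-r)$ is congruent to $1$ modulo $\mcal K$.

Let $A$ be the unitization of $c_0(\mathbb N,A_0)$ and let $\alpha=\bigoplus\gamma_{z_n}$, where $z_n\ne1$ and $z_n\to1$. Then $\alpha$ is pointwise unitary and is a norm limit of locally unitary automorphisms. So it is centrally trivial, and hence principal. However, any ideal not contained in $c_0(\mathbb N,A_0)$ contains all but finitely many summands, so $\alpha$ is not inner on it.
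\end{example}

\begin{remark}
Suppose $A$ has Hausdorff spectrum $X$. By Corollary \ref{cor:local}, Goehle's classification is the part of Theorems \ref{thm:char} and \ref{thm:exist} which concerns torsors with local sections. These are parametrized by $H^1(\hS)$ \cite[Theorem 1.6]{goehle}. If $A$ has continuous trace, then Theorem \ref{thm:algebras} shows that general torsors account for all pointwise unitary actions, and for $S=X\times G$ this is the classification of \cite{or}. If $A$ does not have continuous trace, then the spectrum of the crossed product already fails to classify the pointwise unitary actions of $X\times\mathbb Z$.
\end{remark}

\end{document}
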